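\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remk}[theo]{Remark}

\title{The correspondence chromatic number of irregular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bernshteyn~\cite{B16} showed that the correspondence chromatic number $\chi_c(G)$ of a $d$-regular triangle-free graph has order $d/\ln d$. Without regularity, his bounds and their later refinements do not determine the order of $\chi_c(G)$. We introduce a parameter $\psi(G)$ that measures how dense and how unbalanced the subgraphs of $G$ can be, and we show that $\chi_c(G)=\Omega(\psi(G))$ for every graph. For each bipartite graph $F$, we prove a matching upper bound for all $F$-free graphs, with no assumption on the degrees or on the number of vertices. For triangle-free graphs, we strengthen Bernshteyn's upper bound and deduce that $\chi_c=O(\psi\sqrt{\ln\psi})$. The extra factor cannot be replaced by a constant, as there are bipartite graphs with $\chi_c=\Omega(\psi\ln\ln\psi)$.
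\end{abstract}

\section{Introduction}

Correspondence coloring, also called DP-coloring, is an extension of list coloring due to Dvo\v{r}\'ak and Postle~\cite{DP}. Every vertex of a graph\footnote{Graphs are finite and simple, and $G$ always has at least one edge. A graph is $F$-free if it has no subgraph isomorphic to $F$.} has its own set of colors, and every edge specifies which colors of its two ends conflict.

\begin{defn}
A \emph{cover} $(L,H)$ of $G$ consists of disjoint sets $L(v)$, $v\in V(G)$, and a graph $H$ on their union whose edge set consists of a matching between $L(u)$ and $L(v)$ for each $uv\in E(G)$. An \emph{$(L,H)$-coloring} is an independent set of $H$ that meets every $L(v)$. The \emph{correspondence chromatic number} $\chi_c(G)$ is the least $k$ such that every cover with all lists of size at least $k$ has a coloring.
\end{defn}

Our starting point is the following pair of bounds.

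\begin{theo}[Bernshteyn~\cite{B16}]\label{theo:old}
If $G$ has average degree $d\geq 2e$, then $\chi_c(G)\geq (d/2)/\ln(d/2)$. If $G$ is triangle-free with maximum degree $\Delta\geq2$, then $\chi_c(G)=O(\Delta/\ln\Delta)$.
\end{theo}

The upper bound extends a theorem of Johansson~\cite{J}. Following Molloy~\cite{Mol}, Bernshteyn~\cite{B19} sharpened it to $(1+o(1))\Delta/\ln\Delta$. Anderson, Bernshteyn, and Dhawan~\cite{ABD} obtained the same bound for $K_{t,t}$-free graphs, and a recent preprint of OpenAI~\cite{OAI} gives $O_r(\Delta/\ln\Delta)$ for $K_r$-free graphs.

These results settle the order of $\chi_c(G)$ when $G$ is nearly regular. For a general graph of degeneracy $d$, Theorem~\ref{theo:old} and greedy coloring place $\chi_c(G)$ between $\Omega(d/\ln d)$ and $d+1$. Both extremes occur among graphs of large girth, the upper one by a construction of Kostochka and Ne\v{s}et\v{r}il~\cite{KN}. Brada\v{c}, Fox, Steiner, Sudakov, and Zhang~\cite{BFSSZ} proved that, for some constant $c>0$, triangle-free $d$-degenerate graphs on $n\leq 2^{cd}$ vertices have ordinary chromatic number $O(d/\ln(d/\ln n))$. Bounds in terms of degeneracy are also known for fractional colorings~\cite{MS,ADN,DNR} and for random covers~\cite{BDKM}.

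Our aim is to find the order of $\chi_c(G)$ for each individual graph $G$. To do so, we keep track of the imbalance of its subgraphs as well as their density.

\begin{defn}
For $s\geq0$, let $a_G(s)$ be the largest integer $a$ for which there are nonempty sets $A$, $B\subseteq V(G)$, not necessarily disjoint, such that $|A|\geq e^s|B|$ and every vertex of $A$ has at least $a$ neighbors in $B$. If $e^s>|V(G)|$, let $a_G(s):=0$. Set
$$
f(a,s):=\frac{a}{\ln\left(2+\frac{a}{1+s}\right)}\qquad\text{and}\qquad \psi(G):=\max_{s\geq0}f(a_G(s),s).
$$
\end{defn}

The function $f$ is nondecreasing in both variables. If $G$ has degeneracy $d$, then
\begin{equation}\label{eq:deg}
a_G(0)\geq d\qquad\text{and}\qquad a_G(s)\leq 2d\ \text{ for all } s.
\end{equation}
For the first inequality, let $A=B$ span a subgraph of minimum degree $d$. For the second, charge each edge to its later end in a degeneracy ordering; this shows that $A\times B$ contains at most $d(|A|+|B|)$ adjacent pairs. Thus $d/\ln(2+d)\leq\psi(G)\leq 3d$. Also, $a_G(s)=0$ for $s>\ln\Delta$, so $\psi(G)=(1+o(1))d/\ln d$ for $d$-regular graphs.

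We begin by strengthening the order of the lower bound in Theorem~\ref{theo:old}.

\begin{theo}\label{theo:lower}
There is a constant $c>0$ such that $\chi_c(G)\geq c\,\psi(G)$ for every graph $G$.
\end{theo}

Our main result is that this bound is tight as soon as some bipartite subgraph is forbidden. In particular, it is tight for every graph of girth at least $5$.

\begin{theo}\label{theo:main}
For every $t\geq2$, there is a constant $C_t$ such that $\chi_c(G)\leq C_t\,\psi(G)$ for every $K_{t,t}$-free graph $G$.
\end{theo}

The proof also gives a polynomial-time constant-factor approximation of $\chi_c$ for these graphs (Remark~\ref{remk:alg}). For triangle-free graphs we obtain the following.

\begin{theo}\label{theo:tf}
There is a constant $C$ such that, for every triangle-free graph $G$ of degeneracy $d$ and every $s\geq0$,
$$
\chi_c(G)\leq C\bigl(a_G(s)+f(d,s)\bigr).
$$
Moreover, $\chi_c(G)\leq C\,\psi(G)\sqrt{\ln(2+\psi(G))}$.
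\end{theo}

The choice $s=\ln(2\Delta)$ recovers the upper bound in Theorem~\ref{theo:old}, and $s=\ln n$ recovers the bound from~\cite{BFSSZ}. It is natural to expect that $\chi_c=O(\psi)$ for all triangle-free graphs. This is false.

\begin{theo}\label{theo:example}
There are a constant $c>0$ and bipartite graphs $G$ with arbitrarily large $\psi(G)$ such that $\chi_c(G)\geq c\,\psi(G)\ln\ln\psi(G)$.
\end{theo}

A bipartite graph lies in some $K_{t,t}$ and contains no non-bipartite graph. Hence Theorems~\ref{theo:lower}, \ref{theo:main}, and~\ref{theo:example} yield a dichotomy.

\begin{corl}
Let $F$ be a graph. The ratio $\chi_c(G)/\psi(G)$ stays between two positive constants over all $F$-free graphs $G$ if and only if $F$ is bipartite.
\end{corl}

Two gaps remain. For triangle-free graphs, we only know that the worst ratio $\chi_c/\psi$ has order between $\ln\ln\psi$ and $\sqrt{\ln\psi}$. Also, our results concern orders of magnitude, and they do not narrow the factor of $2$ between the known bounds for regular triangle-free graphs.

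Section~\ref{sec:lower} proves Theorem~\ref{theo:lower} by a first moment calculation. Section~\ref{sec:upper} derives both upper bounds from a single coloring procedure. Section~\ref{sec:example} constructs the graphs of Theorem~\ref{theo:example}.

\section{Proof of Theorem~\ref{theo:lower}}\label{sec:lower}

We use random matchings, as in~\cite{B16}. Mudrock~\cite{Mud} applied them to unbalanced complete bipartite graphs, and the connection between asymmetric coloring and coupon collecting appears in the work of Alon, Cambie, and Kang~\cite{ACK}.

\begin{lemma}[Collecting coupons]\label{lemma:coupon}
Let $\mu\geq1$, and let $a$, $k$ be positive integers with $a\geq2k(\mu+1)$. Then $a$ independent uniform samples from a $k$-element set cover it with probability at least $\frac12\exp(-2ke^{-\mu})$.
\end{lemma}
\begin{proof}
Take an infinite sequence of samples and an independent Poisson variable $N$ of mean $k\mu$. The multiplicities of the $k$ elements among the first $N$ samples are independent Poisson variables of mean $\mu$. Let $E$ be the event that all of them are positive. Then
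$$
\Pr(E)=(1-e^{-\mu})^k\geq\exp(-2ke^{-\mu})\qquad\text{and}\qquad \mathbf E(N\mid E)=\frac{k\mu}{1-e^{-\mu}}\leq k(\mu+1).
$$
By Markov's inequality, $\Pr(N\leq a\mid E)\geq1/2$.
\end{proof}

Choose $s$ and $a=a_G(s)$ with $\psi(G)=f(a,s)$, and let $A$, $B$ be the corresponding sets. Since $\psi(G)\leq a/\ln2$, we may assume that $a$ is large. If $s\leq\sqrt a$, then $\psi(G)=O(a/\ln a)$. As $G[A\cup B]$ has average degree at least $a/2$, Theorem~\ref{theo:old} settles this case.

Now suppose that $s>\sqrt a$. Let
$$
x:=2+\frac a{1+s},\qquad \mu:=4\ln x,\qquad k:=\left\lfloor\frac a{2\mu+2}\right\rfloor.
$$
Then $k=\Omega(\psi(G))$ and $2ke^{-\mu}\leq a/x^4\leq(1+s)/8\leq s/2$. Take lists of size $k$, and put independent uniformly random perfect matchings on the edges of $G$. Fix a color for each vertex of $B$. By Lemma~\ref{lemma:coupon}, each $v\in A\setminus B$ is left without an available color with probability at least $e^{-s/2}/2$. These events depend on disjoint sets of edges, so they are independent. The probability that the cover has a coloring is therefore at most
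$$
k^{|B|}\exp\left(-\tfrac12e^{-s/2}|A\setminus B|\right)\leq\exp\left(|B|\left(\ln a-\tfrac12e^{-s/2}(e^s-1)\right)\right)<1.
$$
Hence $\chi_c(G)>k$.

\section{Proofs of Theorems~\ref{theo:main} and~\ref{theo:tf}}\label{sec:upper}

\subsection{Outline of the proofs}

We color the vertices one at a time. Given a linear ordering of $V(G)$, we call the earlier neighbors of a vertex its \emph{parents} and the later ones its \emph{children}. A vertex $u$ has \emph{rank $i$ at $v$} if it is the $i$th parent of $v$.

The first two lemmas convert a bound on $\psi(G)$ into an ordering in which no vertex has high rank at too many of its children.

\begin{lemma}[Using $\psi$]\label{lemma:psi}
If $k\geq\max\{2\psi(G),3\}$, then $G$ has degeneracy less than $k\ln k$, and $a_G(ke^{-j})<jk$ for all $j\geq1$.
\end{lemma}

\begin{lemma}[Good orderings]\label{lemma:order}
Suppose that $G$ has degeneracy at most $d$, and that $a_G(s_j)\leq r_j$ for $1\leq j\leq J$. Then $V(G)$ has an ordering in which every vertex $u$ satisfies the following:
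\begin{enumerate}
\item $u$ has at most $4d$ parents;
\item for each $j$, there are at most $16Jde^{s_j}$ children at which $u$ has rank greater than $r_j$.
\end{enumerate}
\end{lemma}

With $Ck$ colors, a vertex should still have about $Cke^{-j/C}$ available colors after its first $jk$ parents have been colored. The chance that its next $k$ parents do unusual damage is exponentially small in this number. By the two lemmas, each of these parents has only about $\exp(ke^{-j})$ such children to protect. This suggests applying the Lov\'asz Local Lemma to all values of $j$ at once. However, the color of a vertex depends on all of its ancestors, so the usual dependency graph is far too dense. We use instead a version for martingales, in which only the steps that actually change a martingale count as dependencies.

\begin{defn}[Tests]
Consider a random process with steps $1,\ldots,n$, each with finitely many outcomes. A \emph{test} consists of a threshold $\theta>0$, constants $c_1,\ldots,c_n\geq0$, and random variables $\xi_1,\ldots,\xi_n$, where $\xi_i$ is determined by the first $i$ steps, has mean zero given the first $i-1$ steps, and satisfies $|\xi_i|\leq c_i$. The test \emph{involves} step $i$ if $c_i>0$, and it \emph{fails} if $\xi_1+\cdots+\xi_i\geq\theta$ for some $i$. Its \emph{risk} is
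$$
\rho:=\exp\left(-\frac{\theta^2}{2\sum_ic_i^2}\right).
$$
Tests that involve no step cannot fail and are ignored.
\end{defn}

\begin{lemma}[Sequential Local Lemma]\label{lemma:LLL}
Let $\mathcal A$ be a finite family of tests, each involving at most $b$ steps. Suppose that, for every step, the risks of the tests involving it sum to at most $1/(4b)$. Then with positive probability no test fails.
\end{lemma}

Lemmas~\ref{lemma:psi} and~\ref{lemma:order} are proved in Subsection~\ref{subsec:order}, and Lemma~\ref{lemma:LLL} in Subsection~\ref{subsec:LLL}. We describe the coloring procedure in Subsection~\ref{subsec:alg} and analyze it in Subsections~\ref{subsec:main} and~\ref{subsec:tf}.

\subsection{Proofs of Lemmas~\ref{lemma:psi} and~\ref{lemma:order}}\label{subsec:order}

\begin{proof}[Proof of Lemma~\ref{lemma:psi}]
Suppose that $a_G(s)\geq jk$ for a real number $j\geq1$. Then $f(jk,s)\leq k/2$, which rearranges to
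$$
1+s\leq\frac{jk}{e^{2j}-2}<ke^{-j}.
$$
This rules out $s=ke^{-j}$. For $j=\ln k$ it also rules out $s=0$, so the bound on the degeneracy follows from~\eqref{eq:deg}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:order}]
We build the ordering from its end. Let $S\neq\emptyset$ be the set of vertices not yet placed, and assume that the placed vertices satisfy both conditions. In particular, each of them has at most $4d$ neighbors in $S$.

Let $A_j$ be the set of placed vertices with more than $r_j$ neighbors in $S$. Since $a_G(s_j)\leq r_j$, we have $|A_j|<e^{s_j}|S|$. Thus at most $4de^{s_j}|S|$ edges join $A_j$ to $S$, and at most $|S|/(4J)$ vertices of $S$ have more than $16Jde^{s_j}$ neighbors in $A_j$. Also, $G[S]$ has average degree at most $2d$, so at most $|S|/2$ of its vertices have degree greater than $4d$.

Some $u\in S$ lies in none of these $J+1$ exceptional sets. Place it last among the vertices of $S$. The children of $u$ are its previously placed neighbors $v$, and its rank at $v$ is $|N_G(v)\cap S|$. Hence $u$ satisfies both conditions.
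\end{proof}

\subsection{Proof of Lemma~\ref{lemma:LLL}}\label{subsec:LLL}

We use the polynomial from Shearer's form of the Local Lemma~\cite{S} as a potential. This idea is due to Harvey, Srivastava, and Vondr\'ak~\cite{HSV}, who used it to fix independent variables one at a time. We apply it to exponential supermartingales.

For a test $\alpha$ with data $\theta$, $(c_i)$, $(\xi_i)$, let $\lambda:=\theta/\sum_ic_i^2$ and
$$
Z_\alpha(i):=\exp\Bigl(\lambda\Bigl(\sum_{h\leq i}\xi_h-\theta\Bigr)+\frac{\lambda^2}2\sum_{h>i}c_h^2\Bigr).
$$
By Hoeffding's lemma, $Z_\alpha$ is a supermartingale. It starts at the risk $\rho_\alpha$ and changes only at the steps that $\alpha$ involves. If it stays below $1$, then $\alpha$ does not fail.

Call two distinct tests adjacent if they involve a common step, and write $N[\alpha]$ for the closed neighborhood of $\alpha$. For $U\subseteq\mathcal A$ and $z\in\mathbb R_{\geq0}^{\mathcal A}$, let
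$$
Q_U(z):=\sum_{I\subseteq U\text{ independent}}\ \prod_{\alpha\in I}(-z_\alpha).
$$
For $\alpha\in U$, we have
\begin{equation}\label{eq:rec}
Q_U(z)=Q_{U\setminus\{\alpha\}}(z)-z_\alpha Q_{U\setminus N[\alpha]}(z).
\end{equation}
Call $z$ \emph{safe} if $Q_U(z)>0$ for all $U$. Taking $U=\{\alpha\}$ shows that every coordinate of a safe vector is less than $1$. It therefore suffices to find a run of positive probability along which $Z(i):=(Z_\alpha(i))_{\alpha\in\mathcal A}$ is always safe.

\paragraph{The initial vector}
We show by induction on $|U|$ that, at $z=Z(0)$, we have $Q_U\geq(1-2\rho_\alpha)Q_{U\setminus\{\alpha\}}>0$ for all $\alpha\in U$. The risks in $N[\alpha]$ sum to at most $1/4$. Removing the neighbors of $\alpha$ one by one and using the inductive hypothesis, we get
$$
Q_{U\setminus\{\alpha\}}\geq Q_{U\setminus N[\alpha]}\prod_{\beta\in N[\alpha]}(1-2\rho_\beta)\geq\frac12Q_{U\setminus N[\alpha]}>0.
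$$
Now~\eqref{eq:rec} completes the induction.

\paragraph{One step}
Fix the first $i-1$ outcomes, and suppose that $z:=Z(i-1)$ is safe. The tests involving step $i$ form a clique $\mathcal C$. Hence, whenever $z'$ agrees with $z$ outside $\mathcal C$,
\begin{equation}\label{eq:affine}
Q_{\mathcal A}(z')=Q_{\mathcal A\setminus\mathcal C}(z)-\sum_{\alpha\in\mathcal C}z'_\alpha\,Q_{\mathcal A\setminus N[\alpha]}(z).
\end{equation}
Since $z$ is safe and each $Z_\alpha$ is a supermartingale, the conditional expectation of $Q_{\mathcal A}(Z(i))$ is at least $Q_{\mathcal A}(z)>0$. Choose an outcome of positive probability with $Q_{\mathcal A}(Z(i))>0$. By~\eqref{eq:affine}, $Q_{\mathcal A}$ is affine, and thus positive, on the segment from $z$ to $Z(i)$.

Suppose that $Z(i)$ is not safe, and let $z^*$ be the first unsafe point of the segment. Then all the values $Q_U(z^*)$ are nonnegative and one of them is zero. By~\eqref{eq:rec}, these values do not increase as $U$ grows, so $Q_{\mathcal A}(z^*)=0$. This contradiction proves the lemma.

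\subsection{The algorithm}\label{subsec:alg}

The procedure keeps capped weights on the colors, as in Johansson's method~\cite{J,B16}. It updates them one vertex at a time, as in the process of Martinsson and Steiner~\cite{MS} and its capped variants~\cite{BFSSZ,ADN}.

Fix an ordering of $V(G)$ and integers $r\geq0$ and $K\geq10r$. A parent $u$ of $v$ is \emph{early} if its rank at $v$ is at most $r$, and \emph{late} otherwise. Each pair $(u,v)$ in which $u$ is a late parent of $v$ is given a \emph{cap} in $[1/K,\hat p]$, where $\hat p\leq1/4$.

Let $(L,H)$ be a cover with lists of size at least $K$. By deleting colors and adding edges, we may assume that all lists have size $K$ and all matchings are perfect. For $x\in L(v)$ and $u\in N_G(v)$, let $x_u$ be the color in $L(u)$ matched to $x$. Every color $x$ starts with weight $p(x)=1/K$, and we write $p(v):=\sum_{x\in L(v)}p(x)$.

There is one step for each vertex $u$, in order. If $p(u)<1/2$, the procedure \emph{halts}, and nothing changes in this or any later step. Otherwise, let $q(y):=p(y)/p(u)$ for $y\in L(u)$, and do the following.
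\begin{enumerate}
\item For each $v$ of which $u$ is a late parent, \emph{discard} every $x\in L(v)$ such that $p(x)/(1-q(x_u))$ exceeds the cap of $(u,v)$; that is, set its weight to $0$. Afterwards, let $\tilde p(x):=p(x)/(1-q(x_u))$ for all $x\in L(v)$.
\item Choose $\varphi(u)\in L(u)$ at random with distribution $q$.
\item For each child $v$ and each $x\in L(v)$, set $p(x)$ to $0$ if $x_u=\varphi(u)$. If $x_u\neq\varphi(u)$ and $u$ is a late parent of $v$, replace $p(x)$ by $\tilde p(x)$.
\end{enumerate}

All weights stay in $\{0\}\cup[1/K,\hat p]$, zero weights remain zero, and the weights in $L(u)$ do not change from step $u$ onward. If the procedure never halts, the chosen colors form an $(L,H)$-coloring. Since $q(y)\leq2p(y)\leq1/2$, we have
\begin{equation}\label{eq:log}
\ln\frac1{1-q(y)}\leq4p(y).
\end{equation}

Suppose that $u$ is a late parent of $v$. Part~3 of step $u$ changes the weight of $x\in L(v)$ by
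$$
\delta_u(x):=\tilde p(x)\bigl(q(x_u)-\mathbf 1[x_u=\varphi(u)]\bigr).
$$
We set $\delta_u(x):=0$ if the procedure has halted. All other changes of weight are decreases. The following observation supplies all of our tests.
\begin{itemize}
\item[($*$)] If coefficients $g(x)\in[0,g_0]$ are determined before $\varphi(u)$ is chosen, then $\sum_{x\in L(v)}g(x)\delta_u(x)$ has conditional mean zero, and its absolute value is at most $g_0$ times the cap of $(u,v)$.
\end{itemize}
Indeed, this sum equals $\mathbf EY-Y$, where $Y=g(x)\tilde p(x)$ for the color $x\in L(v)$ matched to $\varphi(u)$.

Let $\operatorname{disc}(v)$ be the total weight discarded from $L(v)$ so far. The early parents of $v$ precede the late ones, so each of them removes weight at most $1/K$. Hence, after every step,
\begin{equation}\label{eq:mass}
p(v)\geq\frac9{10}-\operatorname{disc}(v)+\sum_u\sum_{x\in L(v)}\delta_u(x),
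\end{equation}
where $u$ ranges over the late parents of $v$ processed so far.

\subsection{Finishing the proof of Theorem~\ref{theo:main}}\label{subsec:main}

Let $G$ be $K_{t,t}$-free, and let $k\geq2\psi(G)$ be an integer that is large in terms of $t$. We will show that
$$
\chi_c(G)\leq K:=400(t+2)k.
$$
This suffices, since $\psi(G)\geq1/\ln3$. Set
$$
\gamma:=\frac1{t+2},\qquad \eta:=\frac{8k}K=\frac\gamma{50},\qquad D:=4k\ln k,\qquad J:=\lceil4\ln k\rceil,\qquad s_j:=ke^{-j}.
$$
By Lemmas~\ref{lemma:psi} and~\ref{lemma:order}, there is an ordering such that
\begin{equation}\label{eq:order}
\begin{gathered}
\text{every vertex has at most $D$ parents and, for each $1\leq j\leq J$,}\\
\text{has rank greater than $jk$ at no more than $k^2e^{s_j}$ children.}
\end{gathered}
\end{equation}
Let $P_j(v)$ be the set of parents of $v$ with rank in $(jk,(j+1)k]$. We run the algorithm with $r:=k$, so the late parents of $v$ form the set $P_1(v)\cup\cdots\cup P_J(v)$. For $u\in P_j(v)$, the cap of $(u,v)$ is $e^{\eta j}/K$. All caps are at most $\hat p:=k^{-1+\gamma/10}$. Note that each vertex is a late parent of at most $k^2e^{s_1}\leq e^k$ vertices.

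\paragraph{Estimating the codegrees}
Let $n(w,v)$ be the number of late parents $u$ of $v$ such that $w$ is a late parent of $u$. We claim that, for every $v$,
\begin{equation}\label{eq:codeg}
\sum_wn(w,v)^2\leq k^{3-\gamma}.
\end{equation}
Let $h:=D^{t/(t+1)}$. Since $\sum_wn(w,v)\leq D^2$, the terms with $n(w,v)\leq h$ contribute at most $hD^2$. Any $t$ parents of $v$ have fewer than $t$ common neighbors, so $\sum_w\binom{n(w,v)}t\leq tD^t/t!$. If $n(w,v)>h$, then $\binom{n(w,v)}t\geq(h/2)^t/t!$. There are therefore at most $t(2D/h)^t=t2^th$ such vertices $w$, and each contributes at most $D^2$. The total is $O_t(D^{3-1/(t+1)})$, which proves~\eqref{eq:codeg}.

\paragraph{Tests for the total weight}
For each $v$ and $1\leq j\leq J$, take the test with threshold $1/(10j^2)$ and increments
$$
\xi_u:=-\sum_{x\in L(v)}\delta_u(x),\qquad u\in P_j(v).
$$
Here and below, $\xi_u=c_u=0$ at all unspecified steps. By~($*$), we may take $c_u=e^{\eta j}/K$. The risk is at most $e^{-E_j}$, where
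$$
E_j:=\frac{K^2e^{-2\eta j}}{200j^4k}\geq\frac{800k\,e^{-j/100}}{j^4}.
$$
We have $E_j\geq2s_j$ because $400e^{0.99j}\geq j^4$, and $E_j\geq2\sqrt k$ because $j\leq J$. Thus $E_j\geq s_j+\sqrt k$. By~\eqref{eq:order}, the tests of this kind involving a given step have total risk at most $Jk^2e^{-\sqrt k}$.

\paragraph{Tests for the discarded colors}
Let $m:=\lceil k^{1-\gamma/5}\rceil$. For each $v$, each $1\leq j\leq J$, and each $m$-element set $X\subseteq L(v)$, consider
$$
W(v,j,X):=\sum_{u\in P_1(v)\cup\cdots\cup P_j(v)}\ \sum_{x\in X}p(x_u).
$$
Take the test with threshold $mk/K$ and increments $\xi_w:=\sum_u\sum_{x\in X}\delta_w(x_u)$, where $u$ ranges over the vertices of $P_1(v)\cup\cdots\cup P_j(v)$ that have $w$ as a late parent. By~($*$), we may take $c_w=n(w,v)\hat p$. By~\eqref{eq:codeg}, the risk is at most
$$
\exp\left(-\frac{(mk/K)^2}{2\hat p^2k^{3-\gamma}}\right)\leq\exp\left(-\frac12\left(\frac kK\right)^2k^{1+2\gamma/5}\right)\leq e^{-4k}.
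$$
For a given $w$, at most $e^{2k}$ vertices $v$ have $n(w,v)>0$. So step $w$ is involved in at most $e^{2k}JK^m\leq e^{3k}$ tests of this kind, and their total risk is at most $e^{-k}$.

\paragraph{Conclusion}
Every test involves at most $D^2$ steps, and $Jk^2e^{-\sqrt k}+e^{-k}\leq1/(4D^2)$. By Lemma~\ref{lemma:LLL}, there is a run in which no test fails. The quantity $W(v,j,X)$ is initially at most $mjk/K$, and apart from the increments of its test it can only decrease. Hence, throughout this run,
\begin{equation}\label{eq:W}
W(v,j,X)\leq 2mjk/K.
\end{equation}

Suppose that $x\in L(v)$ is discarded at a step $u_0\in P_j(v)$. Then $\prod_u(1-q(x_u))^{-1}>e^{\eta j}$, where $u$ ranges over the late parents of $v$ up to and including $u_0$. By~\eqref{eq:log},
$$
\sum_up(x_u)>\frac{\eta j}4=\frac{2jk}K,
$$
and the weights in this sum never change again. A set $X$ of $m$ such colors would violate~\eqref{eq:W}. So, for each $j$, fewer than $m$ colors of $v$ are discarded at the steps in $P_j(v)$, and $\operatorname{disc}(v)\leq Jm\hat p\leq2Jk^{-\gamma/10}\leq1/10$. Now~\eqref{eq:mass} gives
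$$
p(v)\geq\frac9{10}-\frac1{10}-\sum_{j\geq1}\frac1{10j^2}>\frac12
$$
after every step. The procedure does not halt, and so it produces an $(L,H)$-coloring.

\begin{remk}\label{remk:alg}
The assumption $k\geq2\psi(G)$ was used only to obtain~\eqref{eq:order}. Up to a harmless rounding of the thresholds, one can search for such an ordering in polynomial time by placing admissible vertices greedily from the end. The proof of Lemma~\ref{lemma:order} shows that the search succeeds whenever $k\geq2\psi(G)$. By Theorem~\ref{theo:lower}, the least sufficiently large $k$ for which it succeeds is within a factor $O_t(1)$ of $\chi_c(G)$.
\end{remk}

\subsection{Finishing the proof of Theorem~\ref{theo:tf}}\label{subsec:tf}

Inequality~\eqref{eq:codeg} can fail in a triangle-free graph. We track edge weights and an entropy instead, as in~\cite{B16}.

Let $\kappa:=d/(1+s)$. If $\kappa$ is bounded, then $\chi_c(G)\leq d+1=O(f(d,s))$, so assume that $\kappa$ is large. Set $r:=a_G(s)$, $D:=4d$, and $T:=16de^s$. Lemma~\ref{lemma:order} with $J=1$ gives an ordering in which every vertex has at most $D$ parents and is a late parent of at most $T$ vertices. Define $\ell$ by
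$$
De^{-5\ell}=5\ln T.
$$
Since $d\geq\kappa$, we have $\ln T\leq d/\kappa+\ln(16d)\leq3d/(4\sqrt\kappa)$. Thus $\ell\geq(\ln\kappa)/10\geq1$. Let
$$
K:=\lceil\max\{10r,\,80D/\ell\}\rceil=O\bigl(a_G(s)+f(d,s)\bigr).
$$
We run the algorithm with all caps equal to $\hat p:=2e^\ell/K$. This is at most $1/4$, because $e^{5\ell}\leq D$.

\paragraph{The tests}
For a late parent $u$ of $v$, write $p(uv):=\sum_{x\in L(v)}p(x)p(x_u)$. We use three kinds of tests, whose increment bounds all follow from~($*$).
\begin{enumerate}
\item For each $v$, take threshold $1/10$ and, for each late parent $u$, let $\xi_u:=-\sum_{x\in L(v)}\delta_u(x)$ and $c_u:=\hat p$.
\item For each $v$, take threshold $\ell/10$ and, for each late parent $u$, let $\xi_u:=\sum_{x\in L(v)}\delta_u(x)\ln(K\tilde p(x))$ and $c_u:=2\ell\hat p$. Terms with $\tilde p(x)=0$ are omitted.
\item For each $v$ and each late parent $u$ of $v$, take threshold $1/K$. For each $w$ that precedes $u$ and is a late parent of $u$ or of $v$, let $\xi_w$ be the change in $p(uv)$ during part~3 of step $w$, and let $c_w:=\hat p^2$. As $G$ is triangle-free, $w$ is adjacent to only one of $u$ and $v$. So~($*$) applies, with the weights in the other list as coefficients.
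\end{enumerate}
Each test involves at most $2D$ steps. For the three kinds, $\ln(1/\rho)$ is at least
$$
\frac{K^2}{800De^{2\ell}},\qquad\frac{K^2}{3200De^{2\ell}},\qquad\text{and}\qquad\frac{K^2}{64De^{4\ell}},
$$
respectively. Since $K^2\geq6400D^2/\ell^2$ and $\ell^2\leq2e^\ell$, each of these is at least $De^{-5\ell}$. So every risk is at most $T^{-5}$. A given step is involved in at most $2T+TD+T^2\leq2T^2$ tests, and $2T^{-3}\leq1/(8D)$. By Lemma~\ref{lemma:LLL}, there is a run in which no test fails.

\paragraph{Estimating the entropy}
In this run, the third kind of test ensures that $p(uv)$, which starts at $1/K$, is at most $2/K$ when step $u$ begins. Let $p^*(x)$ be the current weight of $x$ or, if $x$ has been discarded, its weight just before that happened. Define
$$
\Phi(v):=\sum_{x\in L(v)}p^*(x)\ln(Kp^*(x)),
$$
where $0\ln0=0$. All terms are nonnegative. The sum is zero until the first late parent of $v$ is processed, and discarding does not affect it. At the step of a late parent $u$, it changes by
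$$
\sum_x\delta_u(x)\ln(K\tilde p(x))+\sum_xp(x)\ln\frac1{1-q(x_u)},
$$
where the weights $p(x)$ are taken after discarding. By~\eqref{eq:log}, the second sum is at most $4p(uv)\leq8/K$. The second kind of test therefore gives $\Phi(v)\leq\ell/10+8D/K\leq\ell/5$ after every step.

A discarded color has $p^*(x)>\hat p/2=e^\ell/K$. Hence $\operatorname{disc}(v)\leq\Phi(v)/\ell\leq1/5$. By~\eqref{eq:mass} and the first kind of test, $p(v)\geq3/5$ throughout. The procedure does not halt, and so $\chi_c(G)\leq K$.

\paragraph{The bound in terms of $\psi$}
We may assume that $k:=\lceil2\psi(G)\rceil$ is large, since otherwise $d$ is bounded. Let $j:=\sqrt{\ln k}$ and $s:=ke^{-j}$. By Lemma~\ref{lemma:psi}, $a_G(s)\leq jk$ and
$$
f(d,s)\leq f(k\ln k,s)\leq\frac{k\ln k}j=jk.
$$
The first part of the theorem now yields $\chi_c(G)=O(k\sqrt{\ln k})$.

\section{Proof of Theorem~\ref{theo:example}}\label{sec:example}

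The construction forces many vertices to take their colors from one short list. Such vertices can then be aimed at a prescribed part of the list of a common neighbor. We remove about $\ln\ln k$ parts in this way, each at a different level of imbalance, so that $\psi$ detects only one of them at a time.

Let $k$ be large, and set
$$
m:=\left\lfloor\tfrac12\log_2\ln k\right\rfloor,\qquad K:=mk,\qquad n_0:=\lfloor k\ln k\rfloor,\qquad r:=\lceil4Kk^{-1/m}\rceil.
$$
For $1\leq g\leq m$, let $n_g:=4k\cdot2^g$ and $\tau_g:=k\exp(-2^g)$. Since $2^m\leq\sqrt{\ln k}$ and $m\leq\ln\ln k$,
\begin{equation}\label{eq:r}
r\ln K\leq ke^{-\sqrt{\ln k}}\leq\tau_g.
\end{equation}
In particular, $r\leq k$. Every list will be a copy of $[K]:=\{1,\ldots,K\}$, which we partition into sets $Y_1,\ldots,Y_m$ of size $k$.

\begin{lemma}[Forcing a short list]\label{lemma:short}
There are permutations $\pi_{i,w}$ of $[K]$, for $i\in[k^2]$ and $w\in[n_0]$, with the following property. For every $x\in[K]^{n_0}$, there is an $i$ such that $\{\pi_{i,w}(x_w):w\in[n_0]\}$ misses at most $r$ elements of $[K]$.
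\end{lemma}
\begin{proof}
Choose the permutations independently and uniformly. For fixed $x$ and $i$, the expected number of missed elements is $K(1-1/K)^{n_0}\leq2Kk^{-1/m}\leq r/2$. By Markov's inequality and independence, all $i$ fail for a given $x$ with probability at most $2^{-k^2}<K^{-n_0}$.
\end{proof}

\begin{lemma}[Removing one part]\label{lemma:part}
For each $1\leq g\leq m$, there is a family $\mathcal F_g$ of at most $e^{4\tau_g}$ tuples $\sigma=(\sigma_u)_{u\in[n_g]}$ of permutations of $[K]$ with the following property. If $x\in[K]^{n_g}$ takes at most $r$ distinct values, then $\{\sigma_u(x_u):u\in[n_g]\}\supseteq Y_g$ for some $\sigma\in\mathcal F_g$.
\end{lemma}
\begin{proof}
Fix an $r$-element set $S\subseteq[K]$. Take $\lceil k^2e^{2\tau_g}\rceil$ tuples whose entries are independent and uniform among the permutations that map $S$ into $Y_g$. By Lemma~\ref{lemma:coupon} with $\mu=2^g$, each tuple works for a given $x\in S^{n_g}$ with probability at least $e^{-2\tau_g}/2$. All of them fail with probability at most $e^{-k^2/2}<K^{-n_g}$, so some choice of tuples works for every $x\in S^{n_g}$. Now take the union over all $S$. By~\eqref{eq:r}, it has at most $K^r\lceil k^2e^{2\tau_g}\rceil\leq e^{4\tau_g}$ members.
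\end{proof}

\paragraph{The graph and its cover}
A \emph{unit of level $g$} consists of a set $W$ of $n_0$ vertices and $k^2$ \emph{classes} $U_1,\ldots,U_{k^2}$ of $n_g$ vertices each. We index $W$ by $[n_0]$ and each class by $[n_g]$. Join every $w\in W$ to every $u\in U_i$, and match color $y$ of $w$ to color $\pi_{i,w}(y)$ of $u$.

Arrange disjoint units in a rooted tree, with a unit of level $1$ at the root. Each unit of level $g$ has one successor for every label $(i,\sigma)\in[k^2]\times\mathcal F_g$. If $g<m$, the successor is a unit of level $g+1$. If $g=m$, it is a single new vertex, called a \emph{leaf}. Whenever the path from the root to a leaf $v$ leaves a unit by the label $(i,\sigma)$, join $v$ to every vertex $u$ in the class $U_i$ of that unit, and match color $y$ of $u$ to color $\sigma_u(y)$ of $v$. The resulting graph $G$ is bipartite, with the class vertices forming one side.

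Suppose that this cover has a coloring, and keep one color at each vertex. In every unit of level $g$, Lemma~\ref{lemma:short} gives a class $U_i$ that uses at most $r$ colors. Lemma~\ref{lemma:part} then gives a tuple $\sigma$ such that no leaf below the label $(i,\sigma)$ can use a color in $Y_g$. Following these labels from the root, we reach a leaf with no available color. Hence $\chi_c(G)>mk$.

\paragraph{Estimating $\psi$}
List the sets $W$ first, then the classes, and then the leaves. Since $n_1+\cdots+n_m\leq8k\cdot2^m\leq k\ln k$, this ordering shows that $G$ has degeneracy at most $k\ln k$. Consider any $s$ with $a:=a_G(s)\geq1$, and let $A$, $B$ be the corresponding sets. If $s\leq\sqrt k$, then $f(a,s)\leq f(2k\ln k,\sqrt k)=O(k)$ by~\eqref{eq:deg}.

Suppose that $s>\sqrt k$. Every vertex has at most $k^4$ neighbors that are not leaves, so $A$ contains at least $(e^s-k^4)|B|\geq e^s|B|/2$ leaves. In particular, $a\leq n_1+\cdots+n_m$. Let $g$ be least such that $a\leq n_1+\cdots+n_g$. Every leaf in $A$ has a neighbor in $B$ that belongs to a unit of level at least $g$. The number of leaves adjacent to such a vertex is at most
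$$
\prod_{h=g}^mk^2e^{4\tau_h}\leq\exp\Bigl(5\sum_{h=g}^m\tau_h\Bigr)\leq e^{6\tau_g}.
$$
Thus $e^s/2\leq e^{6\tau_g}$, and so $1+s\leq7\tau_g$. As $a\leq8k\cdot2^g$, we obtain
$$
f(a,s)\leq\frac{8k\cdot2^g}{\ln\bigl(8k\cdot2^g/(7\tau_g)\bigr)}\leq8k.
$$

We have shown that $\psi(G)=O(k)$, while $\chi_c(G)>mk=\Omega(k\ln\ln k)$. Finally, $G$ has degeneracy at least $mk$, so $\psi(G)\to\infty$ as $k\to\infty$. This proves Theorem~\ref{theo:example}.

\end{document}
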